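\documentclass[aps,prx,10pt,twocolumn,floatfix]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm,physics,booktabs}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\begin{document}

\title{Optimal emitter overhead for fusion-based qLDPC memories at any photon loss}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Quantum emitters linked by photonic fusions provide the non-local connections that quantum low-density parity check (qLDPC) codes require. A recent architecture of this kind tolerates about $3\%$ photon loss with $1.5$ to $2$ emitters per code qubit. We determine the optimal trade-off between these two quantities. For single-spin emitters of dual-rail photons with any efficiency $\eta>0$, we construct a linear-optical memory that runs interleaved copies of any large qLDPC code on $(1+\epsilon)/\eta$ emitters per code qubit. It has a constant cycle time and a non-zero threshold for all other local noise. Two emitters per code qubit thus suffice for any loss below $50\%$. Conversely, no memory on this hardware stores more than $\eta$ logical qubits per emitter, even with ideal nonlinear optics. The construction rests on a fusion whose success probability approaches the efficiency of the data photon alone, however lossy the ancillary photons are. These results are asymptotic. For a single $[[144,12,12]]$ Bivariate Bicycle block we give a simpler scheme on $318$ emitters, and prove that $3\%$ loss causes a logical error within twelve cycles with probability below $10^{-7}$.
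\end{abstract}

\maketitle

\section{Introduction}

A fault-tolerant architecture is judged by how much noise it tolerates and by how much hardware it spends on each logical qubit. Quantum low-density parity check (qLDPC) codes greatly reduce the second cost relative to the surface code~\cite{bravyi,pk}, provided that distant qubits can be connected. Photonic platforms supply such connections, but they must contend with photon loss.

Quantum emitters are a natural way to combine the two. An emitter holds a spin qubit and produces photons entangled with it~\cite{lindner}. Fusing these photons~\cite{browne,fbqc} in a repeat-until-success (RUS) manner entangles distant spins~\cite{lim,spoqc}. Chen \emph{et al.}~\cite{chen} used this mechanism to implement any Calderbank--Shor--Steane (CSS) qLDPC code. Their simulations give a loss pseudo-threshold near $3\%$ for the $[[144,12,12]]$ code and a threshold of $3.4\%$ for the Toric code. With an ancilla emitter for each check, this takes $2$ emitters per code qubit, or $1.5$ if the $X$ and $Z$ layers share their ancillas. Floquet codes on the same hardware reach thresholds of about $6$ to $8\%$~\cite{dessertaine,chan,lobl}, and finite-rate variants have also been studied~\cite{galimova}.

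Much higher loss can be tolerated if more hardware is spent. Larger encoded resource states raise fusion thresholds~\cite{comparison}, and cluster states can be grown with gates that rarely succeed~\cite{barrett,duan}. Li \emph{et al.}~\cite{li} and Fujii and Tokunaga~\cite{fujii} made the latter approach fault tolerant by replacing each site of a topological lattice with a large resource state. These works leave open how many emitters a given loss actually requires. General lower bounds on space overhead~\cite{fawzi} do not settle the question, as they allow ideal gates between noise steps.

In this article we answer it for quantum memories. At photon efficiency $\eta$, the optimal rate is exactly $\eta$ logical qubits per emitter, in the limit of large memories and weak additional noise. An architecture that accepts any qLDPC code attains this rate using the emitters of Ref.~\cite{chen} and linear optics. If only two-photon RUS fusions are used, with loss treated as in Ref.~\cite{chen}, the optimal rate is $\eta^2/(2-\eta^2)$. We close the gap between the two rates with a new operation, the \textit{Dicke fusion}. We also give a small version of the architecture that can be compared directly with Ref.~\cite{chen}. All results are analytical.

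\section{Results}

\subsection{Codes and Hardware}

We consider $[[n,k,d]]$ stabiliser codes in which each check acts on at most $w$ qubits and each qubit lies in at least one and at most $c$ checks. The code need not be CSS.

Each emitter holds one spin qubit, and spins do not interact. In one time step a spin can be reset, rotated or measured, or it can emit a dual-rail photon,
\begin{equation}
\ket{x}\mapsto\ket{x}\ket{x}_{\rm ph},\qquad x\in\{0,1\}.
\label{eq:emit}
\end{equation}
Photons pass through switchable passive linear optics to number-resolving detectors. As in Ref.~\cite{chen}, each photon survives independently with the same total efficiency $\eta$, so the loss can be placed directly after emission. Classical processing is reliable and takes no time.

All other imperfections are described by local stochastic noise of strength $p$~\cite{gottesman}. A \textit{location} is an emitter or optical component during one time step, and idle spins are included. A set of faulty locations is drawn in advance, independently of the loss, and contains any $j$ given locations with probability at most $p^j$. A faulty location may act arbitrarily on the spins and modes in use there. As is usual for a memory, the initial encoding into the spins and the final decoding are ideal.

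A two-photon fusion attempt succeeds with probability $\eta^2/2$. With the same probability it fails harmlessly and can be repeated, and otherwise a photon is lost. Depending on a phase setting, success applies a CZ gate or a non-destructive $ZZ$ measurement to the two spins~\cite{lim,spoqc,dessertaine}. After a loss we measure both spins in $Z$, following Ref.~\cite{chen}. An RUS fusion therefore performs the chosen operation with state-independent probability
\begin{equation}
s=\frac{\eta^2}{2}\sum_{i\ge0}\Big(\frac{\eta^2}{2}\Big)^i=\frac{\eta^2}{2-\eta^2},
\label{eq:s}
\end{equation}
and otherwise measures both spins in $Z$. When a fixed duration is needed we cap the number of attempts and treat a time-out as a loss. A large cap brings the success probability arbitrarily close to $s$.

\subsection{Construction}

An unsuccessful fusion measures a known spin in a known basis. A classical erasure code is enough to protect against such events, and it can have a high rate. We store the data densely in such codes, and use heavy redundancy only for the few qubits being processed at any moment. The architecture has three components.

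\textit{Parity blocks} hold the data. A binary $\kappa\times m$ matrix $G$ of rank $\kappa$ encodes $\kappa$ qubits in $m$ spins as
\begin{equation}
\ket{u}_G=2^{-(m-\kappa)/2}\sum_{y:\,Gy=u}\ket{y},\qquad u\in\mathbb F_2^\kappa .
\label{eq:block}
\end{equation}
We write $G_F$ for the submatrix formed by the columns in a set $F$.

\begin{lemma}\label{lem:block}
Let the spins outside $F$ be measured in $Z$. If $G_F$ has rank $\kappa$, the spins in $F$ hold the original state in the encoding $G_F$, up to known Pauli operators.
\end{lemma}

The case $G=(1,\dots,1)$ of length $r$ is the parity encoding of Refs.~\cite{klm,ralph}. We call it a \textit{protected qubit}.

\textit{Stations} are groups of helper emitters that compute on protected qubits by gate teleportation~\cite{gc,klm}. They are made from the same hardware as the rest of the memory.

\begin{lemma}\label{lem:station}
Fix $\eta,\delta>0$ and an adaptive circuit of bounded size. The circuit may prepare fixed states of protected qubits and bare spins, apply Clifford gates and Pauli measurements to protected qubits, and move protected qubits onto chosen bare spins. For suitable $r$, it can be run with RUS fusions using a bounded number of emitters and time steps. For any input the station raises a flag with probability at most $\delta$, and otherwise acts exactly.
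\end{lemma}

\textit{Transfers} bring data from storage into a station. A transfer of efficiency $\sigma$ moves the state of one spin exactly into a protected qubit with state-independent probability $\sigma$. Otherwise it measures that spin in $Z$, and we learn which case occurred. For a simple transfer, the station prepares a Bell pair of a protected qubit and a bare helper spin. It then attempts an RUS $ZZ$ measurement on the helper and the data spin, and on success measures both in $X$. This is teleportation with $\sigma=s$.

The memory holds $\kappa$ copies of the qLDPC code in $n$ parity blocks. Block $j$ contains qubit $j$ of every copy, so a failed block damages only one qubit per copy. Each check is measured in a \textit{visit} by a station:
\begin{enumerate}
\item Transfer every spin of the blocks involved in the check. Raise a flag if the transferred columns of any block have rank below $\kappa$.
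\item Decode the blocks using Lemma~\ref{lem:block}, and measure the check on each of the $\kappa$ copies.
\item Re-encode the blocks into their storage spins.
\end{enumerate}
About $\sigma m$ spins of each block reach the station, so $\kappa/m$ can approach $\sigma$. Each station serves a large but fixed number of checks in turn, which makes the helpers a small fraction of all emitters. The overhead is then close to $1/\sigma$, and it remains to make $\sigma$ as large as possible.

\subsection{Dicke Fusions}

The simple transfer needs two photons to arrive, and must often be repeated. Conventional boosting~\cite{grice} removes repetitions but adds further photons that can be lost. We instead let the data photon interfere with many helper photons, and select its fusion partner afterwards from those that arrived.

Let $N$ be even and $1\le K<N$, and split $\{1,\dots,N\}$ into halves $I_0$ and $I_1$. The station first creates the Dicke state
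\begin{equation}
\ket{D}=\binom NK^{-1/2}\sum_{|J|=K}\ket{J}\prod_{j\in J}b_j^\dagger\ket{\rm vac}.
\label{eq:dicke}
\end{equation}
Here $b_1,\dots,b_N$ are optical modes, and $\ket J$ is the basis state of $N$ protected qubits with ones at the positions in $J$. Section~\ref{m:dicke} shows how to herald $\ket D$ using the emission process of Eq.~\eqref{eq:emit}. The data spin is not touched until the herald has arrived. The fusion then proceeds as follows.
\begin{enumerate}
\item The data spin emits one photon. Its rail $x$ is spread evenly over modes $a_j$ with $j\in I_x$.
\item For each $j$, the modes $a_j$ and $b_j$ meet on a balanced beam splitter and both outputs are detected. We reject if any beam splitter registers two photons.
\item Positions that clicked in $I_0$ are paired with positions that clicked in $I_1$, forming as many disjoint pairs as possible.
\item For each pair, the station measures $ZZ$ on the two corresponding protected qubits. We accept if some pair $(j_0,j_1)$ has odd parity, and reject otherwise.
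\item On acceptance, the data spin and protected qubit $j_1$ are measured in $X$. On rejection, the data spin is measured in $Z$.
\end{enumerate}
An odd pair shows that one of its two clicks came from the data photon, without revealing which. It also certifies that every lost helper photon came from a position that did not click. Those photons carry no information about the data.

The photons in the modes $b_j$ have to wait for the herald, so we allow them a separate efficiency $\eta_h>0$.

\begin{proposition}\label{prop:dicke}
On acceptance, protected qubit $j_0$ holds the data state exactly, up to a known Pauli operator. The Dicke fusion is a transfer of efficiency
\begin{equation}
\sigma\ \ge\ \eta\,\Big(1-\frac KN\Big)\Big(1-\frac1{\sqrt{(K+1)\eta_h}}\Big).
\label{eq:sigma}
\end{equation}
\end{proposition}

For $N\gg K\gg1/\eta_h$ the efficiency approaches $\eta$. Only the loss of the data photon remains.

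\subsection{Threshold Analysis}

Combining these components gives our main result.

\begin{theorem}\label{thm:main}
Fix $\eta\in(0,1]$, $\epsilon>0$, $w$ and $c$. There are constants $\kappa$, $\tau$, $n_0$ and $p_0>0$ with the following property. For every code as above with $n\ge n_0$, one can store $\kappa$ copies on
\begin{equation}
M\le(1+\epsilon)\,\kappa n/\eta
\label{eq:count}
\end{equation}
emitters, helpers included, and measure all checks once every $\tau$ time steps. For $p\le p_0$, the probability of a logical error in any copy after $T$ such cycles satisfies
\begin{equation}
\bar p\le 2cnT\,2^{-d/w}.
\label{eq:fail}
\end{equation}
With RUS fusions alone, the same holds with $s$ in place of $\eta$ in Eq.~\eqref{eq:count}.
\end{theorem}

Each emitter is connected to at most $c$ stations, so no switch or interferometer grows with $n$.

The overhead cannot be improved. A noisy spin has to emit before it decoheres if its content is to be kept, and the loss of its first photon measures it. The next theorem turns this observation into a bound on all adaptive protocols.

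\begin{theorem}\label{thm:converse}
Encode $k$ qubits arbitrarily into the spins of $M$ emitters, where $k\ge(\eta+\gamma)M$ and $0<\gamma\le1$. Let each spin be completely depolarised with probability $p>0$ per time step, independently. Allow arbitrary noiseless storage and processing of the surviving photons, with classical feedback to the emitters. After $t\ge p^{-1}\ln(4/\gamma)$ time steps, every decoder has entanglement fidelity
\begin{equation}
F_e\le3\,e^{-\gamma^2M/16}.
\end{equation}
If photons are used only in two-photon fusion attempts, with both spins measured after a loss, the same holds with $s$ in place of $\eta$.
\end{theorem}

Call a rate $\rho$ \textit{achievable} if, for some fixed $p>0$, there are memories with $M\to\infty$ and at least $\rho M$ logical qubits whose error after at least $M$ time steps tends to zero.

\begin{corollary}
The supremum of achievable rates is $\eta$. With RUS fusions alone it is $\eta^2/(2-\eta^2)$.
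\end{corollary}

The upper bounds follow from Theorem~\ref{thm:converse}. For the lower bounds we use the result of Panteleev and Kalachev~\cite{pk} that, for every $R<1$, there is a qLDPC family with $k\ge Rn$ and $d=\Theta(n)$. Applying Theorem~\ref{thm:main} and letting $R\to1$ and $\epsilon\to0$ proves the corollary.

Table~\ref{tab:budget} expresses the result as a loss threshold at a fixed emitter budget. At the budget of Ref.~\cite{chen}, it lies between $33\%$ and $50\%$. The values are optimal among architectures that accept every qLDPC code, although a particular low-rate code may do better.

\begin{table}[t]
\caption{Supremum of the tolerable photon loss with $a$ emitters per code qubit, from Theorems~\ref{thm:main} and~\ref{thm:converse}.}
\label{tab:budget}
\begin{tabular}{ccc}
\toprule
Budget & RUS fusions only & With Dicke fusions\\
\midrule
$a$ & $1-\sqrt{2/(a+1)}$ & $1-1/a$\\
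$1.5$ & $10.6\%$ & $33.3\%$\\
$2$ & $18.4\%$ & $50.0\%$\\
$3$ & $29.3\%$ & $66.7\%$\\
$10$ & $57.4\%$ & $90.0\%$\\
\bottomrule
\end{tabular}
\end{table}

\subsection{A Single Bivariate Bicycle Block}

The constants in Theorem~\ref{thm:main} are large, so we also give a version for one small CSS code. Each code qubit is stored as a protected qubit of $r$ spins. One station measures the checks in turn, by teleporting the data through a state prepared offline (Supplementary Information I). Only uncapped RUS fusions are used. As in the loss analysis of Ref.~\cite{chen}, we now take loss to be the only noise.

\begin{proposition}\label{prop:small}
Let each qubit of a CSS code lie in $c'$ checks of each type. With $rn+w(2r+1)$ emitters, all checks of one type can be measured exactly. The only disturbance is that each qubit is independently dephased in the basis of those checks, with a herald, with probability
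\begin{equation}
Q=1-\big[1-(1-s)^r\big]^{c'}.
\label{eq:Q}
\end{equation}
\end{proposition}

No check outcome is ever erased, so each half cycle reduces to erasure decoding of the base code. For the Toric code, $c'=2$ and the erasure threshold is $1/2$~\cite{stace}. Already $r=1$ then gives the loss threshold $1-\sqrt{2\sqrt2-2}\approx8.98\%$, compared with $3.4\%$ in Ref.~\cite{chen}.

The $[[144,12,12]]$ code~\cite{bravyi} has $w=6$ and $c'=3$. In Supplementary Information II we show that, for $5Q<1$, the probability of any logical error in $T=12$ cycles obeys
\begin{equation}
\bar p\le\frac{288}{5}\,\frac{(5Q)^{12}}{1-25Q^2}.
\label{eq:gross}
\end{equation}
Table~\ref{tab:gross} evaluates this bound. The architecture of Ref.~\cite{chen}, with $216$ to $288$ emitters, breaks even with unencoded qubits near $3\%$ loss. At that loss, $318$ emitters give $\bar p<10^{-7}$. The bound is still below the break-even value $1-\eta^{12}$ at $6\%$ loss for $r=2$, and at $11\%$ loss for $r=3$. The price is time and routing. A check takes many more than the six RUS fusions of Ref.~\cite{chen}, and data and helper emitters exchange roles.

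\begin{table}[t]
\caption{One $[[144,12,12]]$ block under photon loss. The last two columns are upper bounds, from Eqs.~\eqref{eq:gross} and~\eqref{eq:cost}.}
\label{tab:gross}
\begin{tabular}{ccccc}
\toprule
$r$ & Emitters & Loss & $\bar p$ & Mean fusions per check\\
\midrule
2 & 318 & $3\%$ & $1\cdot10^{-7}$ & 91\\
2 & 318 & $5\%$ & $7\cdot10^{-3}$ & 170\\
2 & 318 & $6\%$ & $0.34$ & 230\\
3 & 474 & $6\%$ & $3\cdot10^{-9}$ & 510\\
3 & 474 & $10\%$ & $1\cdot10^{-2}$ & 2600\\
3 & 474 & $11\%$ & $0.15$ & 3800\\
\bottomrule
\end{tabular}
\end{table}

\section{Discussion}

We have shown that photon loss reduces the optimal rate of an emitter-based memory by exactly the factor $\eta$, and that linear optics attains this rate. Deterministic photon-photon gates could make such a memory faster, but they could not make it asymptotically smaller.

Optimality concerns the number of emitters only. We have not optimised the cycle time $\tau$ or the threshold $p_0$, and the values obtained from our proof are far from practical. With RUS transfers at fixed $\eta$, both $\tau$ and $1/p_0$ are polynomial in $1/\epsilon$. With Dicke fusions, our method of heralding $\ket D$ takes a time exponential in $N$. We have also assigned one efficiency to all optical paths, whereas the switches and splitters of a real station would lower it.

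It would be useful to simulate the scheme of Table~\ref{tab:gross} with spin errors and photon distinguishability, as its longer cycle increases the exposure to both. Two theoretical questions also remain. Theorem~\ref{thm:converse} assumes dual-rail emission, and does not cover single-rail emission or emitters that scatter incoming light. Finally, we have treated memories, and have not shown that universal computation is possible at the same rate.

\section{Methods}

\subsection{Parity blocks and stations}\label{m:station}

\begin{proof}[Proof of Lemma~\ref{lem:block}]
Let $E$ be the measured set and $z$ the outcome. Since $G_F$ has full rank, $G_Fy_F=u+G_Ez$ has $2^{|F|-\kappa}$ solutions for every $u$. Hence
\begin{equation}
\bra{z}_E\ket{u}_G=2^{-|E|/2}\ket{u+G_Ez}_{G_F}.
\end{equation}
The prefactor does not depend on $u$, and the shift is a known Pauli operator.
\end{proof}

To decode a block, extend $y_F\mapsto G_Fy_F$ to an invertible linear map. The corresponding CNOT circuit leaves the $\kappa$ data qubits and $|F|-\kappa$ qubits in $\ket+$. Encoding is the reverse circuit.

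An \textit{encoded fusion} acts on two protected qubits with spins $A_i$ and $B_i$. For $i=1,\dots,r$ we attempt an RUS $ZZ$ measurement on $(A_i,B_i)$, stopping at the first success. We then measure that pair in $X$ and all remaining spins in $Z$. The $Z$ measurements commute with the operations on the successful pair. By Lemma~\ref{lem:block} they leave the two logical qubits on that pair, so the result is a logical Bell measurement. With probability $(1-s)^r$ no attempt succeeds. All spins, and hence both logical qubits, have then been measured in $Z$.

\begin{proof}[Proof of Lemma~\ref{lem:station}]
Any fixed state of finitely many spins has an exact circuit of single-spin gates and CZ gates. If it contains $\ell$ CZ gates, RUS fusions prepare it with heralded probability $s^\ell$. A failed preparation touches no data and can be repeated.

The logical Pauli operators are $X$ on one spin and $Z$ on all spins. They can be applied and read out by single-spin operations. To apply a one- or two-qubit Clifford gate $U$, prepare Bell pairs of protected qubits with $U$ applied to their second halves. Encoded fusions between the data and the first halves, followed by Pauli corrections, implement $U$~\cite{gc}. Other Pauli measurements reduce to such gates and an ancilla. To move a protected qubit onto a chosen spin, teleport it into a protected qubit containing that spin, and measure the other $r-1$ spins in $Z$.

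Let the circuit need at most $\Lambda$ encoded fusions, a number independent of $r$. Choose $r$ with $\Lambda(1-s)^r\le\delta/2$. Then allow enough repetitions for all preparations to finish, except with probability $\delta/2$. A flag is raised if an encoded fusion fails or a preparation does not finish. Every unflagged branch acts, up to a scalar, as a branch of the ideal circuit. Capping the RUS fusions only replaces $s$ by a slightly smaller number.
\end{proof}

\subsection{Details of the Dicke fusion}\label{m:dicke}

To create $\ket D$, prepare $N$ protected qubits and $N$ bare spins in a state proportional to $\sum_{|J|=K}\ket J\ket J$. Each bare spin emits a photon and is measured in $X$. The resulting signs are corrected on the protected qubits. Rail $1$ of photon $j$ is the mode $b_j$.

The $N$ rail-$0$ modes contain exactly $N-K$ photons for every $J$. We send them into an interferometer with one output equal to their symmetric combination, and herald on detecting $N-K$ photons there. This event excludes the loss of any rail-$0$ photon. Its amplitude is
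\begin{equation}
\big[(\eta/N)^{N-K}(N-K)!\big]^{1/2}
\end{equation}
for every $J$, so it leaves exactly $\ket D$. The herald has a fixed positive probability. A bounded number of attempts therefore suffices, up to a flag of arbitrarily small probability.

\begin{proof}[Proof of Proposition~\ref{prop:dicke}]
Write the input as $\sum_x\ket{\psi_x}\ket x$, where $\ket{\psi_x}$ describes all systems other than the data spin. After step 1, and before loss, the state is
\begin{equation}
\sum_x\ket{\psi_x}\ket x\,\sqrt{2/N}\sum_{j\in I_x}a_j^\dagger\ket D .
\end{equation}
The beam splitters act as $b_j^\dagger\mapsto(o_{j+}^\dagger+o_{j-}^\dagger)/\sqrt2$ and $a_j^\dagger\mapsto(o_{j+}^\dagger-o_{j-}^\dagger)/\sqrt2$. We may suppose that the environment records which modes lost a photon. Let $L$ be the positions of the lost helper photons, and let $C$ be the positions that clicked. Put $\nu=|C|$, and let $\theta_j=\pm1$ label the detector that clicked at $j$.

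Suppose that the pair $(j_0,j_1)\in I_0\times I_1$ is odd. Then exactly one of its positions, say $j_x$, lies outside $J$. The click there came from the data photon, so the spin has value $x$. All other clicks came from helpers. It follows that $L\cap C=\emptyset$, $|L|=K+1-\nu$ and
\begin{equation}
J=(C\cup L)\setminus\{j_x\}.
\end{equation}
For fixed $C$, $\theta$, $L$ and $(j_0,j_1)$, just two terms remain. The protected qubits outside the pair are in the same basis state in both. Omitting them, the state is
\begin{equation}
\alpha_\nu\big(\theta_{j_0}\ket{\psi_0}\ket0\ket{01}_{j_0j_1}
+\theta_{j_1}\ket{\psi_1}\ket1\ket{10}_{j_0j_1}\big),
\end{equation}
where
\begin{equation}
\alpha_\nu^2=\frac{2\eta}{N}\binom NK^{-1}2^{-\nu}\,\eta_h^{\nu-1}(1-\eta_h)^{K+1-\nu}.
\end{equation}
The $X$ measurements of step 5 leave the input on qubit $j_0$. The required $Z$ correction is known and does not depend on $L$.

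The acceptance probability is the sum of $\alpha_\nu^2$ over these branches, and is independent of the input. There are $2^\nu$ choices of $\theta$ and $\binom{N-\nu}{K+1-\nu}$ choices of $L$. With $\nu_x=|C\cap I_x|$, the number of pairs is $(\nu-|\nu_0-\nu_1|)/2$. Summing over $C$ and using
\begin{equation}
\binom N\nu\binom{N-\nu}{K+1-\nu}=\binom NK\binom K{\nu-1}\frac{N-K}{\nu},
\end{equation}
we obtain
\begin{equation}
\sigma=\eta\Big(1-\frac KN\Big)\Big(1-\mathbb E\,\frac{|\nu_0-\nu_1|}{\nu}\Big).
\end{equation}
In this expectation $\nu-1$ is binomial with parameters $K$ and $\eta_h$, and $C$ is a uniformly random set of size $\nu$. At fixed $\nu$, the mean of $(\nu_0-\nu_1)^2$ is $\nu(N-\nu)/(N-1)\le\nu$. The Cauchy--Schwarz inequality then gives
\begin{equation}
\Big(\mathbb E\,\frac{|\nu_0-\nu_1|}{\nu}\Big)^2\le\mathbb E\,\frac1\nu
=\frac{1-(1-\eta_h)^{K+1}}{(K+1)\eta_h},
\end{equation}
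which proves Eq.~\eqref{eq:sigma}.

Steps 1 to 4 preserve the $Z$ value of the spin, and they reject with probability $1-\sigma$ for either value. Rejection followed by step 5 is therefore exactly a $Z$ measurement of the input.
\end{proof}

\subsection{Decoder details and proof of Theorem~\ref{thm:main}}

We first fix the parameters and the schedule. We then show that bad visits are rare, and apply the cluster-counting method of Refs.~\cite{kovalev,gottesman}.

\textit{Parameters.} Each check overlaps at most $g=wc$ checks, itself included, and there are at most $cn$ checks. Put $\Delta=3g^2$ and $q=(4\Delta^2)^{-2}$. By Proposition~\ref{prop:dicke} there are a transfer efficiency $\sigma$ and a number $\beta>0$ with
\begin{equation}
\sigma-3\beta\ge\eta/(1+\epsilon/2).
\end{equation}
Set $\kappa=\lfloor(\sigma-2\beta)m\rfloor$ with $m\ge1/\beta$, so that $\kappa/m\ge\sigma-3\beta$.

Let $F$ be the set of transferred spins of a block. By Hoeffding's inequality, $|F|\ge(\sigma-\beta)m$ except with probability $e^{-2\beta^2m}$. For uniformly random $G$, each non-zero combination of rows vanishes on $F$ with probability $2^{-|F|}$. Some fixed $G$ therefore satisfies
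\begin{equation}
\Pr[\operatorname{rank}G_F<\kappa]\le e^{-2\beta^2m}+2^{-\beta m}.
\end{equation}
Choose $m$ so that this is at most $q/(4w)$. In particular, $G$ has full rank. By Lemma~\ref{lem:station} and Sec.~\ref{m:dicke}, all other flags in a visit can be given total probability at most $q/4$. A visit now uses $h$ helpers and $\tau_0$ time steps, both independent of $n$. In the absence of faults it raises a flag with probability at most $q/2$, whatever the state of the blocks.

\textit{Schedule.} Assign up to $B=\lceil4hc/\epsilon\rceil$ checks to each station. For $n\ge n_0=4h/\epsilon$, the number of helpers is at most $h(cn/B+1)\le\epsilon n/2$. Storage takes $nm\le(1+\epsilon/2)\kappa n/\eta$ emitters. Together these give Eq.~\eqref{eq:count}.

Colour the checks with $g$ colours so that overlapping checks differ. A cycle has one slot for each pair of a colour and an index $b\le B$. In that slot, each station visits its $b$th check if the check has that colour. Simultaneous visits use disjoint blocks, and $\tau=Bg\tau_0$. Helpers are reset before each visit, and no light is kept between visits.

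\textit{Bad visits.} Assign to each visit its own locations and the subsequent idle locations of its blocks. The initial idle period of a block is assigned to its first visit. These sets are disjoint, and their sizes are bounded by a constant $A$. Call a visit \textit{bad} if it raises a flag or one of its locations is faulty, and set $p_0=q/(2A)$.

Any $j$ given visits all contain faults with probability at most $(Ap)^j$. Conditioned on the faulty locations and on the past, a fault-free visit raises a flag with probability at most $q/2$. For any set $V$ of visits, summing over its faulty subset gives
\begin{equation}
\Pr[\text{all of }V\text{ are bad}]\le(Ap+q/2)^{|V|}\le q^{|V|}.
\label{eq:ls}
\end{equation}

A good visit loads each block separately, measures the check exactly and re-encodes. Between two good visits, encoding and loading cancel by Lemma~\ref{lem:block}. Next to a bad visit, we absorb them into that visit. The process is thus ideal syndrome measurement, with each bad visit replaced by an arbitrary operation on the qubits of its check.

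Any Kraus operator of such an operation is a linear combination of terms $P\Pi$. Here $\Pi$ projects onto a value of the check in each copy, and $P$ is a Pauli operator on its qubits. By linearity, it suffices to correct in each copy every \textit{fault pattern} supported on the bad visits. A fault pattern specifies, for each visit, a Pauli operator applied after the measurement and a possible flip of the reported outcome. Patterns are added over $\mathbb F_2$.

\textit{Decoder.} A detector is the sum of two consecutive outcomes of a check. We include the trivial initial syndrome and the syndrome found by the ideal final decoder. For each copy, the decoder selects a pattern $f'$ that reproduces the detectors and involves the fewest visits. It then undoes the Pauli operators of $f'$.

A fault at a visit in cycle $t$ alters only detectors of overlapping checks in cycles $t$ and $t+1$. Join two visits if they can alter a common detector. The resulting graph has degree at most $\Delta$.

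Let $f$ be the actual pattern, and let $W$ be a connected component of the support of $f+f'$. Different components share no detector, so the restriction of $f+f'$ to $W$ triggers none. This has two consequences. First, replacing $f'$ by $f$ on $W$ gives another admissible pattern. By minimality, $f$ occupies at least as many visits of $W$ as $f'$ does, so at least half of $W$ is bad. Second, the detectors of a check sum to its final syndrome. The product of the Pauli operators of $f+f'$ on $W$ thus has zero syndrome. Its weight is at most $w|W|$, so it is a stabiliser if $|W|<d/w$.

A logical error in any copy therefore requires a connected set of $\ell\ge d/w$ visits, at least half of them bad. At most $\Delta^{2\ell}$ connected sets of size $\ell$ contain a given visit, since each is traced by a walk around a spanning tree. By Eq.~\eqref{eq:ls},
\begin{equation}
\bar p\le cnT\sum_{\ell\ge d/w}\Delta^{2\ell}\,2^\ell q^{\ell/2}\le2cnT\,2^{-d/w}.
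\end{equation}
Using the simple transfer throughout proves the version with $s$. \qed

In that version, at fixed $\eta$, $w$ and $c$, we can take $m=O(\epsilon^{-2})$. A visit has $O(m^2)$ gates, so $r=O(\log(1/\epsilon))$ suffices. Each resource state is prepared with probability $s^{O(r)}$. Hence $h$, $\tau$ and $1/p_0$ are polynomial in $1/\epsilon$.

\subsection{Proof of Theorem~\ref{thm:converse}}

We resolve the whole process, including encoder and decoder, into Kraus operators $O_\omega$ on the $k$ logical qubits. The history $\omega$ also records unobserved events. We resolve a photon loss by the rail of the lost photon, which projects its spin onto a $Z$ eigenstate. We resolve a depolarisation as a $Z$ measurement followed by preparation of a random basis state. For a maximally mixed input, $\omega$ has probability $2^{-k}\operatorname{tr}O_\omega^\dagger O_\omega$.

Call an emitter \textit{fresh} until it first emits or is depolarised. Let $S$ be the number of emitters that cease to be fresh by emitting a photon that survives. Let $U$ be the number that are still fresh at the end. Along a fixed history, every other spin undergoes only single-spin operators until a rank-one projection. Hence $O_\omega$ factors through $S+U$ qubits, and its rank is at most $2^{S+U}$. The inequality $|\operatorname{tr}O|^2\le\operatorname{rank}(O)\operatorname{tr}O^\dagger O$ gives the Schmidt-rank bound~\cite{terhal}
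\begin{equation}
F_e=4^{-k}\sum_\omega|\operatorname{tr}O_\omega|^2\le\mathbb E\min\{1,2^{S+U-k}\}.
\label{eq:rank}
\end{equation}

For the statement about two-photon fusions, a harmless failure applies only known single-spin gates, and we let it leave an emitter fresh. Freshness then ends with a depolarisation, or with a fusion that succeeds or suffers loss. We let $S$ count the emitters for which it ends with a success. Equation~\eqref{eq:rank} holds as before.

We treat both cases together, writing $\mu$ for $\eta$ or $s$. List the optical events that end freshness in time order. Let event $i$ involve $n_i\in\{1,2\}$ fresh emitters, and let $\xi_i$ indicate survival or success. Then $S=\sum_in_i\xi_i$ and $\sum_in_i\le M$. Given the past and $n_i$, we have $\xi_i=1$ with probability $\mu$. For $\lambda>0$, Hoeffding's lemma gives
\begin{equation}
\mathbb E\big[e^{\lambda n_i(\xi_i-\mu)}\,\big|\,\text{past},n_i\big]
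\le e^{\lambda^2n_i^2/8}\le e^{\lambda^2n_i/4}.
\end{equation}
The partial products of $e^{\lambda n_i(\xi_i-\mu)-\lambda^2n_i/4}$ thus form a supermartingale. Markov's inequality with $\lambda=\gamma/2$ yields
\begin{equation}
\Pr[S\ge\mu M+\gamma M/4]\le e^{-\gamma^2M/16}.
\end{equation}

Each spin independently avoids depolarisation throughout with probability $(1-p)^t\le\gamma/4$. Hence $\Pr[U\ge\gamma M/2]\le e^{-\gamma^2M/8}$. Outside these two events, $S+U-k\le-\gamma M/4$. Equation~\eqref{eq:rank} gives
\begin{equation}
F_e\le e^{-\gamma^2M/16}+e^{-\gamma^2M/8}+2^{-\gamma M/4},
\end{equation}
and the first term is the largest. \qed

\section*{Data availability}

No simulations or experiments were performed. All table entries are evaluations of the stated formulas.

\clearpage
\onecolumngrid
\begin{center}\textbf{\large Supplementary Information}\end{center}
\setcounter{section}{0}
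\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}

\section{Teleported check measurements}

We prove Proposition~\ref{prop:small}. The scheme combines Shor's offline ancilla for a single check~\cite{shor} with Knill's error correction by teleportation~\cite{knill}.

For a $Z$-check of weight $w$, the station prepares $2w$ protected qubits in the state
\begin{equation}
\ket{R_b}\propto\sum_{u\in\mathbb F_2^w:\ |u|\equiv b}\ket u_{\rm in}\ket u_{\rm out},
\end{equation}
where $b$ is a known parity. It then applies the encoded fusion of Sec.~\ref{m:station} to data qubit $j$ and input qubit $j$, for each $j$. Let $z_j$ denote the $Z$ value of the data qubit.

A successful fusion reveals $v_j=z_j+u_j$ and contributes a known phase $(\pm1)^{z_j}$. An unsuccessful one reveals $z_j$ and $u_j$ separately, so it also reveals $v_j$. After Pauli corrections, the output qubits hold the data state projected onto $|z|\equiv|v|+b \pmod 2$. The check has therefore been measured exactly. In addition, each qubit whose fusion was unsuccessful has been measured in $Z$. This happens independently with probability $(1-s)^r$, and it commutes with all other $Z$-checks. Each qubit takes part in $c'$ such checks, which gives Eq.~\eqref{eq:Q}.

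The $X$-checks are measured in the same way, with the data encoded in the Hadamard-rotated basis. Each output qubit is prepared in the basis required by its next check.

To prepare $\ket{R_b}$, first build $w$ separate pieces. Each starts as a GHZ state of an input, an output and a link spin, which takes two CNOT gates. Apply a Hadamard gate to the output if its basis is to change. Then expand the input and the output into protected qubits, each by $r-1$ CNOT gates controlled by fresh spins in $\ket+$. A piece has $2r+1$ spins and takes $2r$ RUS fusions, and it is restarted after any loss. Next, collect the parity of the link spins on one of them with $w-1$ CNOT gates. Measure that spin in $Z$ and the other links in $X$. This gives $\ket{R_b}$ up to known Pauli operators. After a loss at this stage, all pieces are rebuilt.

The station thus needs $w(2r+1)$ emitters, and the measured data spins serve as helpers for the next check. Including the fusions with the data, the mean number of RUS fusions per check is at most
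\begin{equation}
s^{-(w-1)}\big(2rw\,s^{-2r}+w-1\big)+rw .
\label{eq:cost}
\end{equation}

\section{Logical error bound for the Bivariate Bicycle code}

If its outcome is discarded, a $Z$ measurement is a random $Z$ error at a known position. The following round of $X$-checks, or the final decoder, gives the exact syndrome of these errors. We apply any correction on the affected positions that has this syndrome. This can fail only if those positions contain the support of a non-trivial logical $Z$ operator.

We count such operators following Dumer, Kovalev and Pryadko~\cite{dumer}. It suffices to count operators of minimal support. No non-empty proper subset of such a support has zero syndrome, since otherwise that subset or its complement would be a smaller logical operator.

A minimal support of size $\ell$ can therefore be grown from any one of its qubits. At each step, take the first check violated by the qubits chosen so far. One of its at most $w-1$ unchosen qubits belongs to the support, and we add it. There are at most $n(w-1)^{\ell-1}$ such sequences, and each support arises from $\ell$ different starting qubits. The failure probability of a half cycle is thus at most
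\begin{equation}
\sum_{\ell\ge d}\frac n\ell\,(w-1)^{\ell-1}Q^\ell .
\end{equation}

In the $[[144,12,12]]$ code each qubit lies in three $X$-checks, so the product of all $X$-checks is $X^{\otimes144}$. Every logical $Z$ operator commutes with it and has even weight. Keeping only even $\ell\ge12$, the sum is at most
\begin{equation}
\frac{144}{12\cdot5}\sum_{i\ge0}(5Q)^{12+2i}=\frac{12}{5}\,\frac{(5Q)^{12}}{1-25Q^2}.
\end{equation}
The same argument applies with $X$ and $Z$ exchanged. A union bound over $24$ half cycles gives Eq.~\eqref{eq:gross}. For example, $3\%$ loss gives $1-s<0.11161$. For $r=2$ we then have $Q<0.03691$ and $\bar p<9.4\cdot10^{-8}$.

\section{Relation of the Dicke fusion to earlier protocols}

The Dicke fusion draws on three known ideas. Knill, Laflamme and Milburn~\cite{klm} hide an input photon among many ancillary photons to make teleportation nearly deterministic. Andersen and Ralph~\cite{andersen} split an input over many parallel teleporters. Cabrillo \emph{et al.}~\cite{cabrillo} use weak excitation to make single-click heralding insensitive to loss. The additional step here is to pair the clicks after detection and test each pair on the helper spins. This makes the accepted output exact, and removes the helper efficiency from the limiting success probability.

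\end{document}
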